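\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ob}{\Omega_{0\beta}}

\title{\Large\textbf{Symmetry and monotonicity in sector-like domains by a comparison of eigenvalues}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider solutions of a semilinear elliptic equation in a sector-like domain whose angular derivative vanishes on the boundary. Gladiali and Greco proved, by rotating planes, that if the nonlinearity is convex and the Morse index is at most one, then the solution is either constant or strictly monotone in the angle. We give a short proof which uses no reflection and no convexity. The angular derivative, unless it vanishes identically, is a Dirichlet eigenfunction of the linearized operator, and a strict inequality between mixed and Dirichlet eigenvalues forces it to be a first one. The corresponding theorems for cylinders and for unbounded sectors are also proved without convexity.
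\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of the symmetry and monotonicity theorem of Gladiali and Greco~\cite{GG}. We begin by fixing the notation. A point $x\in\R^N$, $N\ge2$, has cylindrical coordinates $(r,\theta,z)$, where $x_1=r\cos\theta$, $x_2=r\sin\theta$ and $z=(x_3,\dots,x_N)$; the variable $z$ is absent if $N=2$. The axis $\{r=0\}$ is denoted by~$\Upsilon$. Let $\Omega$ be a bounded Lipschitz domain, invariant under the rotations of the $(x_1,x_2)$-plane. Given $\beta\in(0,2\pi)$, put
\[
\Ob=\{\,x\in\Omega\setminus\Upsilon:0<\theta<\beta\,\}.
\]
Away from the axis, the boundary of this sector consists of the flat faces $\Gamma_0$ and $\Gamma_\beta$, where $\Gamma_\alpha=\{\,x\in\Omega\setminus\Upsilon:\theta=\alpha\,\}$, and of the surface $\gamma_{0\beta}=\{\,x\in\partial\Omega\setminus\Upsilon:0\le\theta\le\beta\,\}$. The problem under study is
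\begin{equation}\label{P}
\begin{cases}
-\Delta u=f(r,z,u)&\text{in }\Ob,\\
u_\theta=0&\text{on }\gamma_{0\beta}\cup\Gamma_0\cup\Gamma_\beta,
\end{cases}
\end{equation}
where $f$ and $f'=\partial f/\partial u$ are continuous on $[0,+\infty)\times\R^{N-1}$. Solutions are taken in the class
\[
\mathcal X=\{\,u\in C^2(\Ob)\cap C^0(\overline\Omega_{0\beta})\cap H^1(\Ob):u_\theta\in H^1(\Ob)\,\}.
\]
As in~\cite{GG}, the boundary condition is read in the sense of traces. Since $\Upsilon$ has zero $(N-1)$-dimensional measure, it says that $u_\theta\in H^1_0(\Ob)$.

Given a solution $u$, we write $c(x)=f'(r,z,u(x))$, which is a bounded function. The linearized operator is $L_u=-\Delta-c$, and the associated forms are
\begin{equation}\label{forms}
\B(v,w)=\int_{\Ob}(\nabla v\cdot\nabla w-c\,v\,w)\,dx,\qquad Q(v)=\B(v,v).
\end{equation}
Two function spaces are involved:
\[
H_0=H^1_0(\Ob)\quad\subset\quad H=\{\,v\in H^1(\Ob):v=0\text{ on }\gamma_{0\beta}\,\}.
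\]
The eigenvalues of $L_u$ in these spaces, in nondecreasing order and repeated according to multiplicity, are the Dirichlet eigenvalues $\lambda_k(H_0)$ and the mixed eigenvalues $\lambda_k(H)$. The result in bounded domains reads as follows.

\begin{theorem}\label{main}
Suppose that $u\in\mathcal X$ solves \eqref{P}.
\begin{enumerate}
\item If $\lambda_1(H)\ge0$, then $u$ does not depend on~$\theta$.
\item If $\lambda_1(H)<0\le\lambda_2(H)$, then either $u$ does not depend on~$\theta$, or $u_\theta$ has a strict sign in~$\Ob$. In the second case $u$ is strictly monotone in~$\theta$, we have $\lambda_1(H_0)=0$, and $u_\theta$ is a first Dirichlet eigenfunction of~$L_u$.
\end{enumerate}
\end{theorem}

\noindent This is \cite[Theorem~1.1]{GG}, where it is assumed in addition that $f$ is convex in~$u$ and that $f,f'$ are locally H\"older continuous. The complete proof is in Sections~\ref{prelim} and~\ref{proof}. Cylinders are treated in Section~\ref{cyl}, and Section~\ref{ex} contains an example with a nonconvex nonlinearity. In Sections~\ref{unb}--\ref{proof2} we prove the theorem of~\cite{GG} for unbounded sectors, again without convexity.

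\begin{remark}
The proof in~\cite{GG} belongs to the line of work started by Pacella~\cite{Pa} and Pacella and Weth~\cite{PW}. The solution is continued to an auxiliary manifold and compared with its reflections, which is where convexity is needed. A plane is then rotated through the sector with the help of Hopf's lemma and of the maximum principle in small domains. All these steps are absent here, and so is regularity theory at the flat faces. The three classical facts that we quote in Section~\ref{prelim} are all used in~\cite{GG} as well.

The ingredients of our argument are not new. Testing the second variation with derivatives of the solution goes back at least to Casten and Holland~\cite{CH} and Matano~\cite{Ma}; see Aftalion and Pacella~\cite{AP} for bounds on the Morse index, and Gurtin and Matano~\cite{GM} and Brock~\cite{Br} for the monotonicity of constrained minimizers in cylinders. Unique continuation is a standard way of making eigenvalue inequalities strict: see, for instance, \cite{Fi,LR}. In~\cite{GG} it is applied to the zero extension of~$u_\theta$, in order to settle the stable case and the case when $u$ is symmetric about the bisector. Greco and Weth~\cite{GW} have recently combined it with the min-max principle to bound from below the index of symmetric solutions of Neumann problems. These two are the closest arguments known to us. Our contribution is to observe that the strict comparison of the \emph{second} eigenvalues, which requires no symmetry of~$u$, replaces the whole rotating-plane procedure.
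\end{remark}

\section{Preliminary results}\label{prelim}

We use the following textbook facts. In the first two, $D\subset\R^N$ is open and connected, $V\in L^\infty_{\rm loc}(D)$, and $w\in H^1_{\rm loc}(D)$ is a weak solution of $-\Delta w=Vw$. By interior regularity, $w$ is continuous and belongs to $H^2_{\rm loc}(D)$.

\begin{itemize}
\item[(A)] \emph{Unique continuation.} If $w$ vanishes on a nonempty open set, then $w\equiv0$. This is \cite[Theorem~XIII.63]{RS}, applied to the relatively compact subdomains of~$D$.

\item[(B)] \emph{Positivity.} If $w\ge0$, then either $w\equiv0$ or $w>0$ in~$D$. When $D$ and $V$ are bounded, every first Dirichlet eigenfunction of $-\Delta-V$ has a strict sign in~$D$. See \cite[Theorems~8.20 and~8.38]{GT}.

\item[(C)] \emph{Rayleigh's principle.} If $w\in H$ has unit $L^2$-norm and is $L^2$-orthogonal to the first $k-1$ mixed eigenfunctions, then $Q(w)\ge\lambda_k(H)$. Equality implies $\B(w,\psi)=\lambda_k(H)\int_{\Ob}w\psi\,dx$ for all $\psi\in H$. This is read off from the expansion of $w$ in eigenfunctions.
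\end{itemize}

Fact (B) applies to $D=\Ob$. Indeed, $\Omega\setminus\Upsilon$ is connected because $\Upsilon$ has codimension two. Hence its projection on the $(r,z)$ variables is connected, and $\Ob$ is homeomorphic to the product of this projection with $(0,\beta)$.

The rotation field $\partial_\theta=x_1\partial_2-x_2\partial_1$ commutes with~$\Delta$ on distributions, and it leaves $r$ and $z$ fixed. Applying it to the equation in~\eqref{P}, we find that the function $u_\theta\in C^1(\Ob)$ is a weak solution of
\begin{equation}\label{lin}
-\Delta u_\theta=c\,u_\theta\quad\text{in }\Ob.
\end{equation}

In the next lemma the test functions are supported in~$\Omega$, so they need not vanish on the flat faces.

\begin{lemma}[Extension by zero]\label{zero}
Let $w\in H^1_{\rm loc}(\Omega)$ vanish outside $\Ob$, and let $\lambda\in\R$. If\/ $\B(w,\psi)=\lambda\int_{\Ob}w\psi\,dx$ for every $\psi\in C_0^\infty(\Omega)$, then $w\equiv0$.
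\end{lemma}

\begin{proof}
Put $c=0$ outside $\Ob$. Both $w$ and $\nabla w$ vanish a.e.\ there, so the assumption says that $-\Delta w=(c+\lambda)\,w$ weakly in all of~$\Omega$. Since $w$ vanishes on the nonempty open subset of $\Omega\setminus\Upsilon$ where $\beta<\theta<2\pi$, the claim follows from~(A).
\end{proof}

\begin{lemma}[Strict comparison]\label{strict}
For every $k\ge1$ we have $\lambda_k(H)<\lambda_k(H_0)$.
\end{lemma}

\begin{proof}
The span of the first $k$ Dirichlet eigenfunctions has dimension~$k$. It therefore contains a function $w$ of unit $L^2$-norm which is orthogonal to the first $k-1$ mixed eigenfunctions, and
\[
\lambda_k(H)\le Q(w)\le\lambda_k(H_0).
\]
Suppose that $\lambda_k(H)=\lambda_k(H_0)$. Then equality holds in~(C), so that $\B(w,\psi)=\lambda_k(H)\int_{\Ob}w\psi\,dx$ for all $\psi\in H$. This includes the restrictions to $\Ob$ of all $\psi\in C_0^\infty(\Omega)$. As $w\in H_0$, its extension by zero lies in $H^1(\Omega)$, and Lemma~\ref{zero} gives $w\equiv0$, a contradiction.
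\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $u_\theta\equiv0$, then $u$ does not depend on~$\theta$. Suppose instead that $u_\theta\not\equiv0$. Since $u_\theta\in H_0$ solves~\eqref{lin}, it is a Dirichlet eigenfunction of $L_u$ with eigenvalue zero. Thus $\lambda_k(H_0)=0$ for some~$k$, and Lemma~\ref{strict} yields
\[
\lambda_k(H)<0.
\]
If $\lambda_1(H)\ge0$ this is impossible, which proves Claim~1. If $\lambda_2(H)\ge0$ it forces $k=1$. Then $\lambda_1(H_0)=0$ and $u_\theta$ is a first Dirichlet eigenfunction, so it has a strict sign by~(B). This proves Claim~2.
\end{proof}

\section{Cylindrical domains}\label{cyl}

In this section only, $\Ob=(0,\beta)\times\omega$, where $\beta>0$ is arbitrary and $\omega\subset\R^{N-1}$ is a bounded Lipschitz domain. We write $z=(x_2,\dots,x_N)$ and $\gamma_{0\beta}=[0,\beta]\times\partial\omega$, and we define $\mathcal X$, $H_0$ and $H$ as before, with $x_1$ in the role of~$\theta$. The following is \cite[Theorem~4.1]{GG} without the convexity assumption.

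\begin{theorem}
Let $f(z,u)$ and $f'(z,u)$ be continuous, and let $u\in\mathcal X$ satisfy $-\Delta u=f(z,u)$ in~$\Ob$ and $\partial u/\partial x_1=0$ on~$\partial\Ob$. Then both claims of Theorem~\ref{main} hold with $x_1$ in place of~$\theta$.
\end{theorem}

\begin{proof}
Take $\Omega=\R\times\omega$. Equation \eqref{lin} holds for $\partial u/\partial x_1$, and in Lemma~\ref{zero} the function $w$ vanishes on the open set $(-\infty,0)\times\omega$. The rest of the proof is unchanged.
\end{proof}

\section{An example}\label{ex}

The monotone alternative does occur for nonlinearities that are not convex.

\begin{example}
Let $\Omega$ be the unit disc, $\beta=\pi$, and $f(u)=\mu u-u^3$ with $j_{1,1}^2<\mu<j_{2,1}^2$, where $j_{n,k}$ is the $k$-th positive zero of the Bessel function~$J_n$. The eigenfunctions of $-\Delta$ in~$H$ are $J_n(j_{n,k}\,r)\cos n\theta$, with eigenvalues $j_{n,k}^2$. They are even or odd about the bisector $\theta=\pi/2$ according to the parity of~$n$. Let $u$ minimize
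\[
\int_{\Omega_{0\pi}}\Big(\frac12|\nabla u|^2-\frac\mu2\,u^2+\frac14\,u^4\Big)\,dx
\]
among the odd functions in~$H$. Then $u\not\equiv0$ because $\mu>j_{1,1}^2$, and by parity $u$ is a critical point in the whole of~$H$. Its even extension across the diameter solves a Dirichlet problem in the disc and is smooth up to the boundary, so $u\in\mathcal X$ solves~\eqref{P}.

By minimality, $Q\ge0$ on odd functions. Since $c\le\mu<j_{2,1}^2<j_{0,2}^2$, we also have $Q\ge0$ on the even functions orthogonal to $J_0(j_{0,1}\,r)$. As $c$ is even, odd and even functions are $\B$-orthogonal, and hence $\lambda_2(H)\ge0$. Being odd and nonzero, $u$ depends on~$\theta$, so it is strictly monotone by Theorem~\ref{main}. On the range of~$u$ the function $f$ is neither convex nor concave.
\end{example}

\section{Symmetry and monotonicity in unbounded domains}\label{unb}

From now on $\Omega=\{\,x\in\R^N:r>r_1\,\}$ for some $r_1\ge0$, and $\Ob$, $\Gamma_0$, $\Gamma_\beta$, $\gamma_{0\beta}$ are defined as in the Introduction. In particular, $\gamma_{0\beta}$ is empty if $r_1=0$. Following~\cite{GG}, we take solutions of~\eqref{P} in the class
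\[
\mathcal Y=\{\,u\in C^2(\Ob)\cap C^0(\overline\Omega_{0\beta}):u_\theta\in C^0(\overline\Omega_{0\beta}\setminus\Upsilon),\ |\nabla u|\in L^2(\Ob)\,\},
\]
and the boundary condition holds pointwise. The coefficient $c$ is now bounded on bounded sets. The connectedness of~$\Ob$, equation~\eqref{lin} and Lemma~\ref{zero} remain valid, with the same proofs. For a set~$D$, we denote by $C_0^1(D)$ the space of $C^1$ functions on $D$ whose support is a compact subset of~$D$.

\begin{definition}
The Morse index $m(u)$ is the supremum of the dimensions of the subspaces of $C_0^1(\Ob\cup\Gamma_0\cup\Gamma_\beta)$ on which $Q$ is negative definite.
\end{definition}

\begin{theorem}\label{main2}
Suppose that $u\in\mathcal Y$ solves \eqref{P}.
\begin{enumerate}
\item If $m(u)=0$, then $u$ does not depend on~$\theta$.
\item If $m(u)=1$, then either $u$ does not depend on~$\theta$, or $u_\theta$ has a strict sign in~$\Ob$. In the second case $u$ is strictly monotone in~$\theta$ and\/ $\inf_{\psi\in C_0^1(\Ob)}Q(\psi)=0$.
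\end{enumerate}
\end{theorem}

\noindent For convex $f$ this is \cite[Theorem~6.4]{GG}. Eigenfunctions are no longer at our disposal, so we work with the positive and negative parts of~$u_\theta$. After truncation they have almost nonpositive energy, and Lemma~\ref{zero} allows us to push them into the region where $Q$ is negative. The use of cut-off functions follows~\cite{GPW,GG}. A related bound for the number of nodal domains of a derivative is found in \cite[Section~6]{WW}.

\section{Truncation of the angular derivative}

Write $v=u_\theta$ and $v^\pm=\max\{\pm v,0\}$. Fix a smooth function $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,+\infty)$ and $|\chi'|\le2$. The functions
\[
\eta_n(x)=\chi(|x|/n)\,\big(1-\chi(nr)\big)
\]
belong to $C_0^\infty(\R^N\setminus\Upsilon)$ and satisfy $r\,|\nabla\eta_n|\le8$. On any given compact subset of~$\Omega$ they equal $1$ for large~$n$. Since $|v|\le r\,|\nabla u|$, we have $|\nabla\eta_n|^2v^2\le64\,|\nabla u|^2$, and dominated convergence gives
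\[
\varepsilon_n:=\int_{\Ob}|\nabla\eta_n|^2\,v^2\,dx\longrightarrow0.
\]

\begin{lemma}[Truncation]\label{trunc}
Let $D_n=\Ob\cap\{|x|<3n\}$. Then $\eta_nv^\pm\in H^1_0(D_n)$ and $Q(\eta_nv^\pm)\le\varepsilon_n$.
\end{lemma}

\begin{proof}
Fix $n$, write $\eta=\eta_n$, and let $v_\delta=(v-\delta)^+$ for $\delta>0$. Away from~$\Upsilon$, the function $v$ is continuous up to $\partial\Ob$ and vanishes there. Hence $\eta v_\delta$ and $\eta^2v_\delta$ are Lipschitz functions with compact support in~$D_n$. Testing~\eqref{lin} with $\eta^2v_\delta$, and using the identity $|\nabla(\eta v_\delta)|^2=\nabla v\cdot\nabla(\eta^2v_\delta)+|\nabla\eta|^2v_\delta^2$, valid a.e., we get
\[
\int_{D_n}|\nabla(\eta v_\delta)|^2\,dx=\int_{D_n}\big(c\,\eta^2\,v\,v_\delta+|\nabla\eta|^2\,v_\delta^2\big)\,dx.
\]
As $\delta\to0$ we have $v_\delta\to v^+$ uniformly, so the right-hand side converges to $\int_{D_n}(c\,\eta^2+|\nabla\eta|^2)\,(v^+)^2\,dx$. Thus $\eta v_\delta$ is bounded in $H^1_0(D_n)$ and converges weakly to $\eta v^+$. Weak lower semicontinuity of the Dirichlet integral gives $Q(\eta v^+)\le\varepsilon_n$. The same argument applies to~$-v$.
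\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{proof2}

\begin{proof}[Proof of Theorem~\ref{main2}]
Assume $v=u_\theta\not\equiv0$. Let $w_1,\dots,w_k$ be those among $v^+,v^-$ which do not vanish identically, so that $k$ is $1$ or~$2$. Extended by zero, they belong to $H^1_{\rm loc}(\Omega)$ by Lemma~\ref{trunc}. We show that $m(u)\ge k$.

\textit{Part I.} The $w_i$ are linearly independent. By Lemma~\ref{zero} with $\lambda=0$, so are the linear functionals $\B(w_i,\cdot)$ on $C_0^\infty(\Omega)$. Hence there exist $\psi_1,\dots,\psi_k\in C_0^\infty(\Omega)$ with $\B(w_i,\psi_j)=\delta_{ij}$. For $a\in\R^k$ put $w_a=\sum a_iw_i$ and $\psi_a=\sum a_i\psi_i$, and choose $C>0$ such that $Q(\psi_a)\le C\,|a|^2$ for all~$a$.

\textit{Part II.} Take $n$ so large that $\varepsilon_n<1/C$ and $\eta_n=1$ near the supports of the~$\psi_j$. Then $\B(\eta_nw_a,\psi_a)=|a|^2$. Moreover $\B(\eta_nv^+,\eta_nv^-)=0$, so $Q(\eta_nw_a)\le\varepsilon_n|a|^2$ by Lemma~\ref{trunc}. Consequently
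\[
Q\Big(\eta_nw_a-\frac1C\,\psi_a\Big)\le\Big(\varepsilon_n-\frac2C+\frac1C\Big)\,|a|^2<0\qquad\text{for all }a\ne0.
\]
This quadratic form in~$a$ remains negative definite if each $\eta_nw_i$ is replaced by a function in $C_0^\infty(D_n)$ close enough to it in the $H^1$-norm. Since the $\psi_j$ restrict to elements of $C_0^1(\Ob\cup\Gamma_0\cup\Gamma_\beta)$, we obtain $m(u)\ge k$.

\textit{Conclusion.} If $m(u)=0$ we have reached a contradiction, which proves Claim~1. If $m(u)=1$, then $k=1$. Thus $v$ does not change sign, and by~(B) it has a strict sign. For $\psi\in C_0^1(\Ob)$ we may then test~\eqref{lin} with $\psi^2/v$, obtaining Jacobi's identity
\[
Q(\psi)=\int_{\Ob}\Big|\nabla\psi-\frac\psi v\,\nabla v\Big|^2dx\ge0.
\]
By homogeneity the infimum of $Q$ over $C_0^1(\Ob)$ is zero, and Claim~2 follows.
\end{proof}

\end{document}
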